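\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Fac}[Thm]{Fact}
\newtheorem{Claim}[Thm]{Claim}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}

\newcommand{\MDM}{\overline{M_g}^{\rm DM}}
\newcommand{\dGH}{d_{\rm GH}}

\begin{document}

\title[Collapse of Riemann surfaces]
{Gromov-Hausdorff collapse of Riemann surfaces via the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Odaka's classification of the Gromov-Hausdorff limits of compact hyperbolic Riemann surfaces of fixed genus, rescaled to diameter $1$.

On the surfaces near a given stable curve we write down a conformal metric of curvature close to $-1$. The maximum principle shows that it is close to the Poincar\'e metric, and its collapse to a graph can be read off from the formula. No Teichm\"uller theory, pants decomposition or collar theorem is used.
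\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The moduli space $M_g$ of compact Riemann surfaces of genus $g\ge 2$ has the Deligne-Mumford compactification $\MDM$, whose boundary points are singular stable curves \cite{DM}. Odaka \cite{Od1} gave $M_g$ a different boundary, made of metrized graphs, by rescaling the Poincar\'e metrics to diameter $1$ and taking Gromov-Hausdorff limits. His construction rests on \cite[Theorem 2.4]{Od1}. That theorem identifies the limit of a degenerating sequence with a contraction of the dual graph of the limit stable curve, and shows that all such metrized graphs occur.

In this paper we reprove the whole theorem (Theorem \ref{main}). Near a node, a smoothing of a stable curve has the equation $xy=t$. This is an annulus, with an explicit metric of curvature $-1$. We patch these metrics to the Poincar\'e metric of the stable curve. Looking at the maximum and the minimum of one function shows that the result is as good as the true Poincar\'e metric. In the patched metric each annulus has length $2\log\log(1/|t|)+O(1)$, and everything else stays bounded. The smooth case, the degenerate case and the converse all follow from this description.

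There are two earlier lines of argument.
\begin{enumerate}
\item The proof in \cite{Od1} uses Bers' theorem \cite{Bers}, Fenchel-Nielsen coordinates and the collar theorem \cite{Ke}, and studies the limits of hyperbolic hexagons. Cao \cite[Lemma 3.2]{Cao} recently gave a much shorter comparison between a surface and the graph of a pants decomposition, again based on the theorems of Bers and Keen.
\item A second proof \cite[\S 3.2.1, Theorem 3.7]{Od2} takes the asymptotics of the Poincar\'e metric from the work of Wolpert \cite{Wol}. The double logarithm appears in \cite{Od2}, and also in a remark of Lang \cite{LL}.
\end{enumerate}

Our argument is closest to the second, and its ingredients are known. The patched metric is Wolpert's \textit{grafted metric} \cite{Wol,OW}, which we extend away from the nodes as Melrose and Zhu do \cite[\S 2]{MZ}. Comparing conformal metrics by the maximum principle goes back to Ahlfors \cite{Ahl}. The map which collapses a surface onto a graph is the usual one, found for instance in \cite{Cao}. Our point is that the theorem needs nothing about the curvature of the grafted metric except that it tends to $-1$, and this holds by continuity. So the asymptotic analysis of (2) and the hyperbolic geometry of (1) can both be dropped.

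About Riemann surfaces we quote only uniformization (Fact \ref{unif}) and the compactness and local charts of $\MDM$ (Fact \ref{kur}). These are the facts behind the two objects in the statement. The proof is in \S\ref{sec.proof}, and \S\ref{sec.compare} compares it with the earlier ones. All curves are over $\mathbb{C}$.

\section{Gromov-Hausdorff limits of curves of genus $g$}\label{sec.proof}

\subsection{Metrized graphs}

We estimate the Gromov-Hausdorff distance $\dGH$ in only one way. If two pseudometrics on a set differ everywhere by at most $\delta$, then the associated metric spaces are at distance at most $\delta$ (cf.\ \cite[Theorem 7.3.25]{BBI}).

For a compact metric space $Y$ of positive diameter, $\widehat{Y}$ denotes its rescaling to diameter $1$. The diameter is continuous for $\dGH$, so $Y_i\to Y$ implies $\widehat{Y}_i\to\widehat{Y}$. For a compact Riemann surface $R$ of genus $g\ge 2$, we form $\widehat{R}$ from the Poincar\'e metric, the conformal metric of curvature $-1$.

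\begin{Def}
Graphs are finite and connected, and may have loops and multiple edges. A \textit{metrized graph} has a positive length on each edge and carries the path metric. A \textit{contraction} of a graph is the result of shrinking each edge in some set, possibly empty, to a point.
\end{Def}

Let $\Gamma$ be a graph with edges numbered $1,\dots,n$, and let $\ell\in[0,\infty)^n$. Spreading the length $\ell_k$ uniformly over the $k$-th edge gives a path pseudometric $d_\ell$ on $\Gamma$. The associated metric space $\Gamma_\ell$ is a metrized graph, in which the edges with $\ell_k=0$ have been contracted. Every metrized graph on a contraction of $\Gamma$ is of this form. Distances are realized by injective paths, so $|d_\ell-d_{\ell'}|\le\sum_k|\ell_k-\ell'_k|$. Hence
\begin{equation}\label{graph.cont}
\dGH(\Gamma_\ell,\Gamma_{\ell'})\le\sum_k|\ell_k-\ell'_k|.
\end{equation}

The \textit{dual graph} of a stable curve has a vertex for each irreducible component and an edge for each node. The edge joins the components which contain the two branches at the node.

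\subsection{Collapse of the Poincar\'e metrics}

\begin{Thm}[{Odaka \cite[Theorem 2.4]{Od1}}]\label{main}
Let $R_1,R_2,\dots$ be compact Riemann surfaces of genus $g\ge2$ such that $\widehat{R}_i$ has a Gromov-Hausdorff limit $Z$.
\begin{enumerate}
\item\label{part1} The space $Z$ is either a metrized graph of diameter $1$, or $\widehat{R}$ for a compact Riemann surface $R$ of genus $g$.
\item\label{part2} Suppose that $[R_i]\to[C]$ in $\MDM$. If $C$ is smooth, then $Z=\widehat{C}$. If $C$ is singular, then $Z$ is a metrized graph of diameter $1$ on a contraction of the dual graph of $C$.
\end{enumerate}
Conversely, let $C$ be a stable curve of genus $g$, and let $G$ be a metrized graph of diameter $1$ on a contraction of its dual graph. Then there are compact Riemann surfaces $R_i$ of genus $g$ with $\widehat{R}_i\to G$ and $[R_i]\to[C]$.
\end{Thm}

\begin{proof}
Fix a stable curve $C$ of genus $g$, with dual graph $\Gamma$ and with nodes numbered $1,\dots,n$. We allow $n=0$. We use two standard facts.

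\begin{Fac}[{Uniformization, cf.\ \cite[\S 2]{Wol}}]\label{unif}
The smooth locus of $C$ has a unique complete conformal metric $\rho_0$ of curvature $-1$. Each branch at a node has a holomorphic coordinate $\xi$, vanishing at the node, such that for small $\xi\neq0$
\begin{equation}\label{cusp}
\rho_0=\frac{|d\xi|^2}{(|\xi|\log|\xi|)^2}.
\end{equation}
\end{Fac}

\begin{Fac}[{\cite{DM}, \cite[Chapters XI, XII]{ACG}}]\label{kur}
The space $\MDM$ is compact and metrizable. The Kuranishi family of $C$ is a proper holomorphic map $\phi\colon X\to B$ from a complex manifold to a neighborhood of $0\in\mathbb{C}^{3g-3}$. Its fibers $X_b$ are stable curves of genus $g$ with $X_0=C$, and the following hold.
\begin{enumerate}
\item[(a)] The map $\phi$ is a submersion at the smooth points of $C$. Near the $k$-th node, $X$ is isomorphic over $B$ to a neighborhood of the origin in
$$\{(x,y,b)\in\mathbb{C}^2\times B\mid xy=t_k(b)\},$$
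where $t_k$ is the $k$-th coordinate of $\mathbb{C}^{3g-3}$.
\item[(b)] The map $B\to\MDM$, $b\mapsto[X_b]$, is continuous and takes each neighborhood of $0$ onto a neighborhood of $[C]$.
\end{enumerate}
\end{Fac}

\medskip\noindent\textit{Cutting along the necks.}
We may assume that $x$ and $y$ restrict to the coordinates of Fact \ref{unif} on the two branches of $C$. Indeed, write those coordinates as $x\alpha(x)$ and $y\beta(y)$. After multiplying $x$, $y$ and $t_k$ by constants, $\alpha(0)=\beta(0)=1$. Now replace $(x,y)$ by
$$\bigl(x\,\alpha(x)/\beta(y),\ y\,\beta(y)/\alpha(x)\bigr),$$
which leaves the product $xy$ unchanged.

Choose $a>1$ large and shrink $B$ to a small ball. Then the $n$ sets $\{|x|,|y|\le e^{1-a}\}$ lie in the charts of (a) and are disjoint, formula \eqref{cusp} holds on the branches of $C$ inside them, and $|t_k|<e^{-2a}$ on $B$. Put
$$N_k:=\{|x|,|y|<e^{-a}\}\ \text{ in the $k$-th chart},\qquad P:=X\setminus\bigcup_k N_k.$$
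Near the boundary component $\{|x|=e^{-a}\}$ of $P$, the functions $(x,b)$ are coordinates on $X$, and likewise for $y$. So, for $B$ small, $\phi|_P$ is proper and is a submersion on both $P$ and $\partial P$. By Ehresmann's theorem it is a trivial smooth bundle. We use a trivialization to identify each fiber $P_b$ with the compact surface $P_0$. The complex structure $J_b$ of $P_b$ then depends smoothly on $b$.

From now on $b$ ranges over the points where all $t_k(b)\ne0$, that is, where $X_b$ is smooth. In the $k$-th chart write
$$x=e^{-s+\sqrt{-1}\,\theta},\qquad T=T_k(b):=\log(1/|t_k(b)|),$$
so that $|y|=e^{-(T-s)}$ on $X_b$. The \textit{neck} $N_k\cap X_b$ is the cylinder $a<s<T-a$. The components of $P_b$ correspond to the vertices of $\Gamma$, and the $k$-th neck joins them as the $k$-th edge does.

\medskip\noindent\textit{The grafted metric.}
On $P_b$ and on the cylinders $a-1\le s\le T-a+1$, respectively, we have the conformal metrics
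$$\eta_b:=\tfrac12\bigl(\rho_0+\rho_0(J_b\,\cdot\,,J_b\,\cdot\,)\bigr)$$
and
$$\kappa_b:=\frac{ds^2+d\theta^2}{\sigma(s)^2},\qquad\text{where }\ \sigma(s):=\frac{T}{\pi}\sin\frac{\pi s}{T}.$$
The curvature of $\kappa_b$ is $\sigma\sigma''-(\sigma')^2=-1$. Fix a smooth function $\chi\colon X\to[0,1]$ which equals $1$ near the closures of the $N_k$ and is supported in the union of the sets $\{|x|,|y|<e^{1-a}\}$. Then
$$h_b:=\chi\,\kappa_b+(1-\chi)\,\eta_b$$
is a smooth conformal metric on $X_b$. Let $\rho_b$ be the Poincar\'e metric of $X_b$.

\begin{Claim}[Comparison of metrics]\label{compare}
As $b\to0$, we have $h_b\to\rho_0$ in $C^\infty$ on $P_0$, and $\sup_{X_b}|\rho_b/h_b-1|\to0$.
\end{Claim}

\begin{proof}[Proof of Claim \ref{compare}]
Since $J_b\to J_0$, we have $\eta_b\to\rho_0$ in $C^\infty$. Since $T\to\infty$, we have $\sigma(s)\to s$ in $C^\infty$ on bounded intervals. So on the annulus $a-1\le s\le a$, where $(x,b)$ are coordinates on $X$, the metric $\kappa_b$ tends in $C^\infty$ to $(ds^2+d\theta^2)/s^2$. By \eqref{cusp} this is $\rho_0$. The same holds at the other end of the cylinder in the coordinate $y$, because $\sigma(T-s)=\sigma(s)$. These annuli cover the support of $\chi$ in $P_b$, so the first assertion follows.

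The curvature $K_b$ of $h_b$ therefore tends to $-1$ uniformly on $P_b$, and on the necks it equals $-1$. Thus
$$\epsilon_b:=\sup_{X_b}|K_b+1|\to0.$$
Write $\rho_b=e^{2u}h_b$. As $\rho_b$ has curvature $-1$,
$$\Delta_{h_b}u=e^{2u}+K_b.$$
The surface $X_b$ is compact. At a maximum of $u$ the left side is at most $0$, so $e^{2u}\le1+\epsilon_b$ there, and hence everywhere. A minimum of $u$ gives $e^{2u}\ge1-\epsilon_b$ in the same way.
\end{proof}

Let $d_b$ be the distance function of $h_b$. By the claim, its ratio to the Poincar\'e distance tends to $1$ uniformly. After both are rescaled to diameter $1$, their difference thus tends to $0$ uniformly. So \textit{we may compute the limits of $\widehat{X}_b$ for $b\to0$ with $d_b$ in place of the Poincar\'e distance.}

\medskip\noindent\textit{The collapse.}
An arc $\theta=\text{const}$ across the $k$-th neck has $h_b$-length
\begin{equation}\label{length}
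L_k(b):=\int_a^{T-a}\frac{ds}{\sigma(s)}=2\log\cot\frac{\pi a}{2T}=2\log T_k(b)+O(1)
\end{equation}
as $b\to0$. Put $L(b):=(L_1(b),\dots,L_n(b))$.

\begin{Claim}[Limit graph]\label{collapse}
Suppose that $b_i\to0$, $\lambda_i\to+\infty$ and $L(b_i)/\lambda_i\to\ell\in[0,\infty)^n\setminus\{0\}$. Then $\widehat{X}_{b_i}\to\widehat{\Gamma}_\ell$.
\end{Claim}

\begin{proof}[Proof of Claim \ref{collapse}]
On the closure of the $k$-th neck use the coordinate $r=\int_a^s ds/\sigma\in[0,L_k(b)]$, in which $h_b=dr^2+\sigma^{-2}d\theta^2$. Define a surjection $f\colon X_b\to\Gamma_{L(b)}$ by sending each component of $P_b$ to its vertex, and the $k$-th neck to the $k$-th edge by $r$. This map does not increase the lengths of paths.

For $b$ near $0$, all fibers of $f$ have diameter at most a constant $D$ independent of $b$. For the components of $P_b$ this holds because $h_b\to\rho_0$ on the compact surface $P_0$. The other fibers are circles of length $2\pi/\sigma(s)\le2\pi/\sigma(a)$, and $\sigma(a)\to a$.

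Let $p,q\in X_b$. A shortest path from $f(p)$ to $f(q)$ consists of at most $n+1$ segments, each inside one edge. Lift each segment to an arc $\theta=0$ of the same length in the closure of its neck. To join these arcs into a path from $p$ to $q$, we connect at most $n+2$ pairs of points, each pair lying in one fiber. Therefore
$$0\le d_b(p,q)-d_{L(b)}(f(p),f(q))\le(n+2)D.$$
Dividing by $\lambda_i$ and using \eqref{graph.cont}, we get
$$\dGH\bigl((X_{b_i},d_{b_i}/\lambda_i),\Gamma_\ell\bigr)\le\frac{(n+2)D}{\lambda_i}+\sum_k\Bigl|\frac{L_k(b_i)}{\lambda_i}-\ell_k\Bigr|\longrightarrow0.$$
Since $\ell\ne0$, the graph $\Gamma_\ell$ has positive diameter, and we may rescale to diameter $1$.
\end{proof}

\medskip\noindent\textit{The possible limits.}
Passing to a subsequence does not change $Z$. So \eqref{part1} follows from \eqref{part2} and the compactness of $\MDM$. To prove \eqref{part2}, use Fact \ref{kur}(b) to write $R_i\cong X_{b_i}$ for large $i$, with $b_i\to0$.

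If $C$ is smooth, then $P_0=C$, and $h_{b_i}\to\rho_0$ on all of $C$ by Claim \ref{compare}. Hence $Z=\widehat{C}$.

If $C$ is singular, then $\lambda_i:=\sum_kL_k(b_i)\to+\infty$ by \eqref{length}. Along a subsequence, $L(b_i)/\lambda_i$ tends to some $\ell\in[0,1]^n$ with $\sum_k\ell_k=1$. Claim \ref{collapse} gives $Z=\widehat{\Gamma}_\ell$, which is a metrized graph of diameter $1$ on a contraction of $\Gamma$.

\medskip\noindent\textit{The converse.}
Write $G=\Gamma_\ell$, with $\ell_k=0$ on the contracted edges. As $G$ has diameter $1$, we have $\ell\neq0$ and $\widehat{\Gamma}_\ell=G$. For large $i$ define $b_i\in B$ by
$$t_k(b_i)=\exp\bigl(-\exp(i\ell_k+\sqrt{i}\,)\bigr)\qquad(1\le k\le n),$$
with the other coordinates zero. The curves $R_i:=X_{b_i}$ are smooth, and $[R_i]\to[C]$ because $b_i\to0$. By \eqref{length} we have $L(b_i)/(2i)\to\ell$. So Claim \ref{collapse} gives $\widehat{R}_i\to G$.
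\end{proof}

\begin{Rem}
Applied to an arbitrary sequence in $M_g$, the argument produces a subsequence along which $\widehat{R}_i$ converges. It thus also proves the precompactness statement \cite[Corollary 2.2]{Od1}.
\end{Rem}

\begin{Rem}
Along a holomorphic smoothing of a singular $C$ over a disc with coordinate $\tau$, each $t_k$ vanishes to a finite positive order. So $L_k=2\log\log(1/|\tau|)+O(1)$ for every $k$, and the limit is the dual graph with all edges of equal length. This recovers the description of holomorphic limits in \cite[\S 3]{Od2} (see also \cite{LL}).
\end{Rem}

\section{Related proofs and comparison}\label{sec.compare}

\subsection{Comparison with pants decompositions}

The shortest argument of this type that we know is \cite[Lemma 3.2]{Cao}. It takes a pants decomposition of bounded length by Bers' theorem, and finds the necks by the collar theorem. It bounds the remaining pieces by hyperbolic trigonometry, and realizes graphs by gluing pants. The outcome is an additive estimate which is uniform on the moduli space and allows punctures. We do not obtain that estimate, and Theorem \ref{main} does not require it.

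That lemma does not involve stable curves. To deduce Theorem \ref{main} from it, or from another thick-thin argument, two further inputs are needed, and \cite{Od1} uses both. One is the continuity of the Poincar\'e metric on $M_g$. The other is that the geodesics whose lengths tend to zero correspond exactly to the nodes of the limit in $\MDM$. This belongs to the comparison between the hyperbolic and the algebraic descriptions of $\MDM$ (cf.\ \cite{HK}).

In our proof Claim \ref{compare} takes the place of both inputs. The necks come labelled by the nodes, and the continuity on $M_g$ is the case $n=0$. The same claim also gives the shape of the necks and bounds their complement, so Bers' theorem, the collar theorem and the trigonometry are no longer needed. Finally, the $t_k$ are free parameters, so the converse is a substitution.

\subsection{Comparison with asymptotic expansions}

Claim \ref{compare} is the zeroth order part of Wolpert's expansion \cite[Expansion 4.2]{Wol}, which was refined in \cite{OW,MZ}. Those expansions require computing the curvature error of the grafted metric and solving the curvature equation with uniform control of its linearization. We use none of these results. The solution $\rho_b$ already exists by uniformization, and a multiplicative error $1+o(1)$ disappears when the diameter is rescaled to $1$. For this reason no rate of convergence is needed, and the two inequalities at the extrema of $u$ suffice.

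\end{document}
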